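# A sharp limit lamination theorem for $H$-disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks and Tinaglia showed that embedded disks of constant mean curvature $H_n$, whose boundaries lie at distances $R_n\to\infty$ from a point of definite curvature, subconverge with multiplicity $m\in\{1,2\}$ to a helicoid or to a foliation by planes. We prove that, under the same hypotheses, $\limsup H_n|A_{M_n}|R_n^2\le 2\sqrt2\,\pi/m$. Every value allowed by this inequality occurs, for both limits and both multiplicities. As an application we obtain the curvature estimate $|A|\le C/(Hd^2)$ at distance $d$ from the boundary of an embedded disk of constant mean curvature $H>0$, together with the asymptotically best constant for the extrinsic distance.

## 1 Introduction

In this paper we find the sharp quantitative form of the limit lamination theorem of Meeks and Tinaglia [10, Theorem 1.1], which extends the lamination theorem of Colding and Minicozzi [4] from minimal disks to disks of constant mean curvature. That theorem does not say how fast the mean curvatures must tend to zero, or when the multiplicity of convergence can be two. A single inequality answers both questions.

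By an *$H$-disk* we mean a compact disk embedded in $\mathbb R^3$ with constant mean curvature $H\ge0$. The unit sphere has $H=1$. We write $|A_M|$ for the norm of the second fundamental form of $M$, $d$ for Euclidean distance, and $\mathbb B(r)$ for the open ball of radius $r$ about the origin.

**Theorem 1.1 (Sharp limit lamination theorem for $H$-disks).** *Let $\varepsilon>0$, and let $M_n$ be $H_n$-disks through the origin with $|A_{M_n}|(0)\ge\varepsilon$ and $R_n=d(0,\partial M_n)\to\infty$. After passing to a subsequence, there is an $m\in\{1,2\}$ for which one of the following holds.*

- **A.** *The $M_n$ converge smoothly on compact sets, with multiplicity $m$, to a helicoid.*
- **B.** *The curvatures blow up at the origin, and the $M_n$ converge to a foliation by parallel planes away from the perpendicular line through the origin. The set $M_n\cap\overline{\mathbb B}(1)$ lies in $m$ disjoint subdisks of $M_n\cap\mathbb B(2)$, each of intrinsic diameter less than $3$ and each approaching the origin.*

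*In both cases, for all points $x_n\in M_n$ with $|x_n|=o(R_n)$,*
$$\limsup_{n\to\infty}\;H_n\,|A_{M_n}|(x_n)\,R_n^2\;\le\;\frac{2\sqrt2\,\pi}{m}.\tag{1}$$
*In particular $H_n=O(R_n^{-2})$, and the multiplicity is one whenever the left side exceeds $\sqrt2\,\pi$.*

The alternatives A and B are those of [10]; the new conclusion is (1). The estimates in [9] give only $H_n=o(R_n^{-1})$, and the extension to finite genus in [12] is likewise qualitative. The next theorem shows that (1) is the only restriction.

**Theorem 1.2 (Sharpness).** *For each of the alternatives A and B, each $m\in\{1,2\}$ and each $\lambda\in[0,2\sqrt2\,\pi/m]$, there is a sequence as in Theorem 1.1 that realizes this alternative with multiplicity $m$ and satisfies $H_n|A_{M_n}|(0)R_n^2\to\lambda$.*

Thus multiplicity two cannot be removed from the theorem, and $\sqrt2\,\pi$ is its exact threshold. A related phenomenon for pairs of disjoint $H$-disks is noted in [10, §4.2].

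Meeks and Tinaglia [9, 13] proved that $|A|\le K_0(\delta,H_0)$ at distance at least $\delta$ from the boundary of an $H$-disk with $H\ge H_0>0$. Their argument gives no explicit dependence on $\delta$ and $H_0$. Theorem 1.1 determines this dependence.

**Theorem 1.3 (Optimal curvature estimate for $H$-disks).** *There is a constant $C$ such that every $H$-disk $M$ satisfies*
$$H\,|A_M|(p)\,d_M(p,\partial M)^2\le C\qquad(p\in M),$$
*where $d_M$ is the intrinsic distance. Moreover, the least constant in the extrinsic estimate of [9] satisfies*
$$K_0(\delta,H_0)=\frac{2\sqrt2\,\pi+o(1)}{H_0\,\delta^2}\qquad\text{as }H_0\delta\to0 .$$

The proof of (1) compares two measurements of the height $w$ gained in one turn around the axis. Near a helicoidal piece of pitch $a=\sqrt2/|A|$ we have $w\approx2\pi a$. Far from the axis, each turn contains $m$ layers of the mean convex side, and each layer has width at least about $HR^2$. The main difficulty is to carry this information across an unbounded number of dyadic scales with no loss.

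Besides the results of [9, 10] recalled in Section 2, we use several known ideas. The function $w$ and its sublinear growth come from Colding and Minicozzi [3]. The proof in [9] already derives its contradiction from a pair of oppositely oriented multi-valued graphs. Lemma 3.5 is a three-annulus argument in the manner of Simon [15]. For minimal surfaces, the function $T$ of §3.2 is a constant multiple of the quotient of the entropy differential of Bernstein and Mettler [1] by the Hopf differential. Our examples are pieces of the helicoidal surfaces of do Carmo and Dajczer [5] (see also [14]), joined by an elementary form of the bridge principle (compare [16]).

## 2 Preliminaries

We use the following notation for an $H$-disk $M$.

- $N$ is the unit normal with $\Delta x=2HN$. The traceless second fundamental form with respect to $N$ is $\mathring A$, and its eigenvalues are $\pm q$ with $q\ge0$.
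- The *slope* of $M$ at a point is the tangent of the angle between its tangent plane and the horizontal.
- $\mathcal H=\{(\rho\cos\theta,\rho\sin\theta,\theta)\mid\rho,\theta\in\mathbb R\}$ is the standard helicoid. It has $|A_{\mathcal H}|=\sqrt2/(1+\rho^2)$ and slope $1/|\rho|$.
- An *axis point* is a point $p\in M$ with vertical tangent plane. Its *pitch* is $a(p)=\sqrt2/|A_M|(p)$, and $M^p=(M-p)/a(p)$.
- $\rho_p$ is the distance to the vertical line through $p$, and $\rho=\rho_0$.

**Theorem 2.1 (Extrinsic radius and curvature estimates [9]).** *There is an $\mathcal R_0$ such that $H\,d(p,\partial M)\le\mathcal R_0$ for every $H$-disk $M$ and $p\in M$. Given $\delta,H_0>0$, there is a $K_0(\delta,H_0)$ such that $|A_M|(p)\le K_0(\delta,H_0)$ whenever $H\ge H_0$ and $d(p,\partial M)\ge\delta$.*

The next statement is Theorem 1.1 of [10], together with facts established in its proof. These are Claims 3.1–3.3 of the arXiv version, which build on [11], and the construction of the subdisks that follows them.

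**Theorem 2.2 (Limit lamination theorem [10]).** *Under the hypotheses of Theorem 1.1, a subsequence satisfies A or B. In case B, rotate so that the planes are horizontal. Then:*

1. *On compact sets disjoint from the $x_3$-axis, $|A_{M_n}|$ is bounded and the slopes tend uniformly to zero.*
2. *The axis points of $M_n\cap\mathbb B(3)$ form $m$ arcs, which converge in $C^1$ to the vertical diameter.*
3. *If $p_n$ is a bounded sequence of axis points, then $a(p_n)\to0$. A subsequence of $M_n^{p_n}$ converges smoothly, with multiplicity one or two, to $\mathcal H$ or its mirror image, rotated about the $x_3$-axis.*

By elliptic estimates, the local sheets in item 1 converge smoothly to horizontal planes.

**Remark 2.3** ([9, §2.1]). When $H_n$-disks converge to a helicoid with multiplicity two, $N$ points away from the thin region between the two sheets for large $n$. Otherwise the difference of the two graphing functions would be a positive supersolution of an operator converging to the Jacobi operator. This is impossible on a strictly unstable compact piece of the helicoid.

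**Theorem 2.4 (Weak chord arc property [8]).** *There is a $\delta_1>0$ with the following property. If $M$ is an $H$-disk and $r<d_M(p,\partial M)$, then the closure of the component of $M\cap\mathbb B(p,\delta_1r)$ containing $p$ is a disk with piecewise smooth boundary in $\partial\mathbb B(p,\delta_1r)$.*

## 3 Proof of the sharp limit lamination theorem for $H$-disks

Inequality (1) is trivial for minimal disks, so in this section $H>0$.

**Definition 3.1.** An $H$-disk $M$ is *$K$-normalized*, with multiplicity $m\in\{1,2\}$, if:

- the origin is an axis point of pitch $1$;
- $R=d(0,\partial M)\ge K^2$;
- $M\cap\mathbb B(K)$ consists of $m$ normal graphs over domains in $\mathcal H$, of $C^4$-norm at most $1/K$.

A sequence $M_n$ is *normalized* if $m$ is fixed and $M_n$ is $K_n$-normalized with $K_n\to\infty$. We then write $L_n=\log R_n$.

Theorem 1.1 will follow from the next proposition.

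**Proposition 3.2.** *Every normalized sequence satisfies $\limsup mH_nR_n^2\le2\pi$.*

Theorem 2.1, applied to $M_n/R_n$, already shows that $H_nR_n\to0$ for a normalized sequence.

### 3.1 Cores and rays

**Lemma 3.3.**

1. *Let $x_n\in M_n$ and $t_n>0$ satisfy $t_n|A_{M_n}|(x_n)\to\infty$ and $t_n=o(d(x_n,\partial M_n))$. After passing to a subsequence and applying an orthogonal map, there are axis points $p_n\in\mathbb B(x_n,t_n)$ such that $M_n^{p_n}$ is normalized.*
2. *If $M_n$ is normalized, $t_n\to\infty$ and $t_n=o(R_n)$, then $M_n/t_n$ converges to the horizontal foliation away from the $x_3$-axis.*
3. *If $M_n$ is normalized and $p_n$ are axis points with $|p_n|=o(R_n)$, then a subsequence of $M_n^{p_n}$ is normalized after an orthogonal map preserving the $x_3$-axis. If $|p_n|\to\infty$, then $a(p_n)=o(|p_n|)$.*

*Proof.* For item 1, apply Theorem 2.2 to $(M_n-x_n)/t_n$.

In item 2, case B holds along subsequences. Let $e$ be normal to the limit planes. The function $\langle N,e\rangle$ changes sign on $\mathcal H$, so it vanishes at a bounded sequence of points of $M_n$. By Theorem 2.2(3), the blow-up at these points on the scale of curvature is a helicoid with axis parallel to $e$. It is also a translated and dilated copy of $\mathcal H$. Hence $e$ is vertical.

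Item 3 is clear when $p_n$ is bounded. Otherwise use item 2 with $t_n=|p_n|$, and Theorem 2.2(3). ∎

Fix a radius $r$. For an axis point $p$ of pitch $a$, define its *core* and *wedge* by
$$\mathcal K(p)=\{\rho_p\le100a,\ |x_3-p_3|\le100a\},\qquad \mathcal W(p)=\{100a\le\rho_p\le r,\ |x_3-p_3|\le\rho_p\}.$$
A *ray from $p$* is a curve in $M\cap\mathcal W(p)$ that projects bijectively onto a horizontal radial segment $100a\le\rho_p\le r$. Let $\Sigma(p)$ be the union of the components of $M\cap\mathcal W(p)$ that meet the inner cylinder $\rho_p=100a$.

For $x\in\Sigma(p)$, lift the counterclockwise circle $\rho_p=\rho_p(x)$ to $M$, starting at $x$. The *separation* $w(x)$ is the height gained by this lift. Item 2 below guarantees that the lift exists, and that every point of $\Sigma(p)$ on the inner cylinder starts a unique ray.

**Proposition 3.4.** *For every sufficiently small $\tau>0$ there is a $K\ge1/\tau$ with the following property. Let $M$ be $K$-normalized with multiplicity $m$, let $K\le r\le R/K$, and let $p\in\mathbb B(r)$ be an axis point of pitch $a$.*

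1. *We have $a\le2+\tau|p|$. The set $M^p\cap\mathbb B(1/\tau)$ consists of $m$ normal graphs, of $C^4$-norm at most $\tau$, over a rotation of $\mathcal H$ about the $x_3$-axis. If $m=2$, then $N$ points away from the thin region between them.*
2. *On $M\cap\{50a\le\rho_p\le2r,\ |x_3-p_3|\le2\rho_p\}$, the slope is at most $a/\rho_p+\tau\le1/40$, and $\rho_p|A_M|\le1$.*
3. *Every $x\in M\cap\mathbb B(r/2)$ lies in the core of, or on a ray from, an axis point $p'$ with $|p'|\le2|x|$ and $\rho_{p'}(x)\le2|x|$.*
4. *On $\Sigma(p)$ we have $w>0$ and $\rho_p|\nabla\log w|\le\tau$. The vertical segment $[x,x+w(x)e_3]$ meets $M$ in exactly $2m+1$ points, at which the sign of $N_3$ alternates.*

*Proof.* We first prove items 1 and 2 for $p\in\mathbb B(2r)$, allowing the multiplicity and handedness in item 1 to depend on $p$. If they fail for arbitrarily large $K$, we get a normalized sequence with bad axis points $|p_n|=o(R_n)$. Failure of item 1 contradicts Lemma 3.3(3) and Remark 2.3. Suppose item 2 fails at $x_n$, and put $t_n=\rho_{p_n}(x_n)/a(p_n)$. If $t_n$ is bounded, this contradicts the convergence of $M_n^{p_n}$ to a helicoid. If $t_n\to\infty$, it contradicts Lemma 3.3(2) for $M_n^{p_n}$.

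Zero is a regular value of $N_3$ on $\mathcal H$. Hence the axis points near $p$ form one nearly vertical arc on each graph. The arc through the origin therefore continues to a curve
$$p(t)=(c(t),t),\qquad |t|\le r,\qquad |c'|\le1/100 .$$
Multiplicity and handedness are locally constant, hence constant, along this curve. By item 2, every axis point of $\mathbb B(r)$ at height $t$ lies in $\mathcal K(p(t))$. This completes item 1. It also shows that

$$\text{there are exactly $m$ axis points at height $0$ in }\mathbb B(r).\tag{2}$$

For item 3 write $x=(x',x_3)$, and let $I=\{t: |x_3-t|\le|x'-c(t)|\}$. This is an interval $[t_-,t_+]$ containing $x_3$, with equality at its endpoints. For $t\in I$, both $|p(t)|$ and $\rho_{p(t)}(x)$ are at most $2|x|$.

Suppose $x$ lies in none of the cores $\mathcal K(p(t))$, $t\in I$. Then it lies in each wedge $\mathcal W(p(t))$. Starting at $x$, lift the segment from $x'$ towards $c(t)$ until it leaves the wedge. Let $I_+$ (respectively $I_-$) be the set of $t$ for which it leaves through the upper (respectively lower) cone, at a point off the inner cylinder. By the slope bound these exits are transversal. So $I_\pm$ are disjoint and relatively open, and $t_\mp\in I_\pm$. Some $t\in I$ therefore belongs to neither set. For this $t$ the lift reaches the inner cylinder, and $x$ lies on a ray from $p(t)$.

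For item 4, the positivity of $w$ and the description of the vertical segment hold on the inner cylinder by item 1. Since $M$ is embedded, the zero set of $w$ is open and closed, so $w>0$ on $\Sigma(p)$. The vertical segments are transverse to $M$ by item 2. Hence the number of intersection points and the signs of $N_3$ are locally constant on $\Sigma(p)$.

It remains to bound the gradient. Write the sheet through a point of $\Sigma(p)$ as a multi-valued graph $u(s,\theta)$, where $s=\log\rho_p$. Then $w=u(s,\theta+2\pi)-u(s,\theta)$. Subtracting the two mean curvature equations gives, in Cartesian coordinates,
$$\operatorname{div}(\mathbf a\nabla w)=0,\qquad \mathbf a=\int_0^1D\Phi(\nabla u+t\nabla w)\,dt,\qquad\Phi(v)=\frac v{\sqrt{1+|v|^2}}.\tag{3}$$
In the coordinates $(s,\theta)$ the equation has the same form, with $\mathbf a$ conjugated by a rotation.

Suppose the gradient bound fails along a sequence $x_n$, and define $t_n$ as before. If $t_n$ is bounded, then $w/a\to2\pi$ smoothly near $x_n$, a contradiction. If $t_n\to\infty$, rescale by $1/\rho_{p_n}(x_n)$. By Lemma 3.3(2), the sheets through $x_n$ extend over domains exhausting the $(s,\theta)$-plane, and $\mathbf a$ converges smoothly to the identity. By the Harnack inequality, $w/w(x_n)$ subconverges smoothly to a positive harmonic function on $\mathbb R^2$. Hence
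$$w/w(x_n)\to1\quad\text{smoothly on compact sets},\tag{4}$$
again a contradiction. ∎

By item 4, $w(x)$ is the distance from $x$ to the $2m$-th point of $M$ above it. In particular it does not depend on the choice of $p$ with $x\in\Sigma(p)$.

### 3.2 The sheets far from the axis

The Hopf differential of an $H$-disk is holomorphic. So away from umbilics there are conformal coordinates $\xi$, positively oriented with respect to $N$ and unique up to $\xi\mapsto\pm\xi+\text{const}$, in which $\mathring A=-\operatorname{Im}(d\xi^2)$. The metric is $e^{2\omega}|d\xi|^2$ with $q=e^{-2\omega}$, and the Gauss equation reads $4\omega_{\xi\bar\xi}=e^{-2\omega}-H^2e^{2\omega}$. Define
$$T=4(\omega_{\xi\xi}+\omega_\xi^2).$$
This is a well-defined complex function away from umbilics. Differentiating the Gauss equation gives
$$T_{\bar\xi}=-4H^2q^{-1}\omega_\xi.\tag{5}$$

The function $T$ depends continuously, in the $C^2$ topology, on the metric and on $\mathring A$. It is unchanged when the metric is multiplied by a constant, and it is divided by $\lambda$ when $\mathring A$ is multiplied by $\lambda>0$. Reversing $N$ conjugates $\xi$ and $T$.

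On the helicoid $a\mathcal H$ we have $\xi=\sqrt a\,(\operatorname{arcsinh}(\rho/a)+i\theta)$ and $e^\omega=\sqrt a\cosh(\operatorname{Re}\xi/\sqrt a)$. Thus
$$T=\frac1a,\qquad q|T|=\frac1{a^2+\rho^2},\qquad|\omega_\xi|^2\le\frac{|T|}4.\tag{6}$$

**Lemma 3.5.** *Let $M_n$ be normalized, and let $x_n$ lie on a ray from the origin, with $\rho(x_n)\to\infty$ and $\rho(x_n)\le R_n^{1/4}$. For large $n$, the point $x_n$ is not umbilic and $0<|T|\le\rho^{1/10}$ there. Parametrize the ray by $s=\log\rho$. Then at $x_n$,*
$$\rho^2q|T|\to1,\qquad\frac{|\omega_\xi|^2}{|T|}\to\frac14,\qquad T\Big(\frac{d\xi}{ds}\Big)^2\to1,\qquad|T|\Big(\frac w{2\pi}-\operatorname{Re}\frac1T\Big)\to0.$$

*Proof.* Let $u_n$ be the multi-valued graph containing the ray, with $\theta=0$ on the ray. Put
$$J_n(k)=\int_k^{k+1}\!\!\int_0^{2\pi}\rho^4|D^2u_n|^2\,d\theta\,ds,$$
where $D^2$ is the Euclidean Hessian. Write $J_V$ for the same integral of a function $V$, and let $z=e^{s+i\theta}$.

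**Claim 3.6.** *Suppose that $k_n\to\infty$, that $L_n-k_n\to\infty$, and that $J_n(k_n+j)/J_n(k_n)$ is bounded for each integer $|j|\le j_0$, where $1\le j_0\le\infty$. Then for suitable affine functions $\ell_n$, a subsequence of*
$$V_n(z)=J_n(k_n)^{-1/2}\big(u_n(e^{k_n}z)-\ell_n(z)\big)$$
*converges smoothly on compact subsets of $\{-j_0<s<j_0+1\}$ to a function $V$ with*
$$J_V(j)=\sum_{\mu\in\mathbb Z,\ \mu\ne1}\alpha_\mu e^{2\mu j},\qquad\alpha_\mu\ge0,\qquad\sum\alpha_\mu=1.\tag{7}$$
*If $\alpha_0=1$, then $V=\operatorname{Im}(\phi\log z)$ plus an affine function, for some $\phi\in\mathbb C\setminus\{0\}$.*

*Proof of the claim.* By the Poincaré inequality we can choose $\ell_n$ so that $V_n$ is bounded in $W^{2,2}$, and hence uniformly, on each box $[j,j+1]\times[0,2\pi]$ with $|j|\le j_0$. The difference $V_n(s,\theta+2\pi)-V_n(s,\theta)$ is a constant multiple of $w$, and it is bounded at $(0,0)$. By (4) it subconverges smoothly to a constant. Hence the $W^{2,2}$ bounds extend to every bounded range of $\theta$.

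The mean curvature equation takes the form $b_n^{ij}\partial_{ij}V_n=c_n$, where $b_n^{ij}\to\delta_{ij}$ smoothly and $c_n$ is constant. The $W^{2,2}$ bound controls $c_n$. Interior estimates now give a smooth limit $V$ with $J_V(0)=1$, with $\Delta V$ constant, and with single-valued gradient.

So $V_{zz}$ is single-valued and holomorphic, and it has no residue because $V_z$ is single-valued. That is, $z^2V_{zz}=\sum_{\mu\ne1}\beta_\mu z^\mu$. Since $|D^2V|^2=8|V_{zz}|^2+\frac12(\Delta V)^2$, Parseval's identity gives (7), with $\Delta V$ contributing to $\alpha_2$. If $\alpha_0=1$, then $\Delta V=0$ and $V_{zz}=\beta_0z^{-2}\neq0$. This proves the claim.

Fix numbers $X,Y$ that both lie in $(1,e^4)$ or both lie in $(e^{-2},1)$. There is a $k_0$ such that
$$J_n(k+1)-XJ_n(k)>Y\big(J_n(k)-XJ_n(k-1)\big)\qquad(n\ge k_0,\ \ k_0\le k\le L_n-k_0).\tag{8}$$
Indeed, along a sequence of counterexamples the hypothesis of the claim holds with $j_0=1$. Fatou's lemma and (7) then give
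$$\sum_{\mu\ne1}\alpha_\mu e^{-2\mu}(e^{2\mu}-X)(e^{2\mu}-Y)\le0 .$$
This is impossible, since every coefficient of an $\alpha_\mu$ here is positive.

Let $0<\nu\le1/10$. In the next two estimates, $k_0$ and the constants depend on $\nu$.

First take $X=e^{-\nu}$ and $Y=e^{-1}$. For fixed $k$, $J_n(k)$ converges to its value $4\pi$ on the helicoid. So the right side of (8) is positive at $k=k_0$ for large $n$. By induction,
$$J_n(k+1)>e^{-\nu}J_n(k),\qquad J_n(k)\ge c\,e^{-\nu k}.\tag{9}$$

Next take $X=e^\nu$ and $Y=e^3$, and iterate (8) up to $k^*=\lfloor L_n\rfloor-k_0$. Proposition 3.4(2) gives $J_n(k^*+1)\le Ce^{2k^*}$. Hence
$$J_n(k+1)-e^\nu J_n(k)\le e^{3(k-k^*)}J_n(k^*+1)\le Ce^{3k}/R_n.$$
For $k\le L_n/4+O(1)$ the right side is $O(R_n^{-1/4})$, which is $o(J_n(k))$ by (9).

Put $k_n=\lfloor\log\rho(x_n)\rfloor$. Since $\nu$ was arbitrary, $J_n(k_n+j)/J_n(k_n)\to1$ for every $j$. The claim applies with $j_0=\infty$ and gives $J_V\equiv1$, which forces $\alpha_0=1$.

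Consequently, in the coordinate $z$, the rescaled metrics converge smoothly to $|dz|^2$. With respect to the upward normal,
$$J_n(k_n)^{-1/2}\mathring A\to-\operatorname{Im}\big(\phi\,(d\log z)^2\big),\qquad J_n(k_n)^{-1/2}w\to2\pi\operatorname{Re}\phi .$$
For these limit data,
$$\xi=\sqrt\phi\,\log z,\qquad q=|\phi|\,|z|^{-2},\qquad\omega_\xi=\tfrac12\phi^{-1/2},\qquad T=1/\phi .$$
The four limits now follow from the continuity and scaling properties of $T$. Finally, $|T|\le CJ_n(k_n)^{-1/2}\le C\rho^{1/20}$ by (9). ∎

### 3.3 The separation on the two sides of the axis

In this subsection $M_n$ is a normalized sequence satisfying

$$a(p)\ge R_n^{-1/100}\quad\text{for all axis points }p\in M_n\cap\mathbb B(R_n^{1/4}).\tag{10}$$

**Lemma 3.7.** *For large $n$, the set $M_n\cap\overline{\mathbb B}(R_n^{1/5})$ contains no umbilics and no zeros of $T$. On this set,*
$$|\arg T|\le\frac{2\pi}3,\qquad q|T|\ge\frac1{6(1+|x|)^2},\qquad|\partial_{\bar\xi}\log T|\le\frac1{R_n}.$$

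*Proof.* It suffices to check this along a subsequence of any sequence of points $x_n$. Let $p_n$ be the axis point given by Proposition 3.4(3), and put $a_n=a(p_n)$ and $\rho_n=\rho_{p_n}(x_n)$. Then
$$a_n\ge R_n^{-1/100},\qquad \rho_n\le2R_n^{1/5},\qquad a_n^2+\rho_n^2\le5(1+|x_n|)^2 .$$
If $\rho_n/a_n$ is bounded, use (6) and the convergence of $M_n^{p_n}$. If $\rho_n/a_n\to\infty$, use Lemma 3.5 for $M_n^{p_n}$, which applies because $(\rho_n/a_n)^4=o(R_n/a_n)$. In the second case $w>0$ gives $\cos\arg T\ge-o(1)$.

In both cases we obtain the first two inequalities, together with $|\omega_\xi|^2\le|T|\le R_n^{1/10}$. By (5) and Theorem 2.1,
$$|\partial_{\bar\xi}\log T|\le24H_n^2(1+|x_n|)^2|T|^{1/2}\le CR_n^{-2+2/5+1/20}\le R_n^{-1}.\qquad∎$$

Let $\gamma_n^\pm$ be the rays over the positive and negative $x_1$-axis that start near $(\pm100,0,0)$ on the sheet through the origin.

**Proposition 3.8.** *There are absolute constants $c_1,C_1>0$ such that the following hold for $0<\sigma\le c_1$.*

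1. *If $x_n$ lies on a ray from the origin and $\rho(x_n)\le R_n^\sigma$, then $\limsup|w(x_n)/2\pi-1|\le C_1\sigma$.*
2. *If $x_n^\pm\in\gamma_n^\pm$ and $\rho(x_n^\pm)=R_n^\sigma$, then $\limsup|w(x_n^+)+w(x_n^-)-4\pi|\le C_1\sigma^2$.*

*Proof.* Let $y_n$ be the initial point of the ray in item 1, and the origin in item 2. Then $T(y_n)\to1$. Let $l_n$ be the smaller of $L_n$ and the distance from $y_n$ to $\partial\mathbb B(R_n^{1/5})$ in the flat metric $|d\xi|^2$. Using the exponential map of this metric at $y_n$, regard $T$ as a function on the disk $|\xi|<l_n$.

We first show that $l_n$ is comparable to $L_n$. The Cauchy transform $E_n$ of $\partial_{\bar\xi}\log T$ on this disk satisfies $|E_n|\le2L_n/R_n$. So $h_n=\log T-E_n$ is holomorphic, with $h_n(0)\to0$ and $|\operatorname{Im}h_n|<3\pi/4$. The function $e^{2h_n/3}$ has positive real part, so its modulus is at most $Cl_n/(l_n-|\xi|)$. Thus
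$$|T|^{1/2}\le C\Big(\frac{l_n}{l_n-|\xi|}\Big)^{3/4}.$$
By Lemma 3.7, $|d\log(1+|x|)|\le\sqrt6\,|T|^{1/2}|d\xi|$. Hence $\log(1+|x|)$ varies by at most $Cl_n$ along any radius. If $l_n<L_n$, some radius ends on $\partial\mathbb B(R_n^{1/5})$. In all cases, therefore, $l_n\ge cL_n$ for large $n$, with $c>0$ absolute.

By Montel's theorem, the functions $\zeta\mapsto1/T(L_n\zeta)$ subconverge locally uniformly on $|\zeta|<c$ to a holomorphic function $F$ with $F(0)=1$ and $|\arg F|\le3\pi/4$. Such functions form a compact family. So there is an absolute $c_0>0$ such that, on $|\zeta|\le c_0$, we have $|F-1|\le1/4$ and absolute bounds for $F'$ and $F''$.

Lift the ray to a curve $\xi_n(s)$ in the disk. In item 2, first join the ray to the origin by an arc converging to a segment of the $x_1$-axis. For bounded $s$, the product $T\xi_n'^2$ converges to its value $\rho^2/(1+\rho^2)$ on $\mathcal H$, where $\rho\ge100$. For $s\to\infty$ it converges to $1$ by Lemma 3.5. So for large $n$, as long as $|\xi_n|\le c_0L_n$, we have $|\xi_n'|\le2$, and $\operatorname{Re}\xi_n'$ does not vanish.

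Put $c_1=\min(c_0/3,1/5)$. The curves $\xi_n(L_n\sigma)/L_n$ subconverge uniformly, for $\sigma\le c_1$, to the solution of
$$Z'=\pm\sqrt{F(Z)},\qquad Z(0)=0 .$$
This solution satisfies $Z(\sigma)=\pm\sigma+O(\sigma^2)$. By Lemma 3.5, $w/2\pi$ converges uniformly along the ray to
$$\operatorname{Re}F(Z(\sigma))=1\pm\sigma\operatorname{Re}F'(0)+O(\sigma^2).$$
This gives item 1. In item 2 the two rays share the same $F$. They have opposite signs, because the $x_1$-axis is the real $\xi$-axis of $\mathcal H$. The linear terms therefore cancel. ∎

### 3.4 The width of the mean convex side

A *gap* of length $t>0$ starting at $x\in M$ is a segment from $x$ to a point $y=x+tN(x)\in M$ with $\langle N(x),N(y)\rangle<0$.

**Proposition 3.9.** *Let $M_n$ be $H_n$-disks with $0<H_n\to0$ and $\partial M_n\cap\mathbb B(1)=\emptyset$. Suppose $|A_{M_n}|$ is uniformly bounded near $x\in\mathbb B(1)$. If $M_n$ has a gap of length $t_n$ starting at $x_n\to x$, then*
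$$\liminf t_n/H_n\ge1-|x|^2.$$

*Proof.* Pass to a subsequence along which $t_n/H_n$ converges to its lower limit, which we may assume is finite. By a diagonal argument, we may also assume there is a relatively closed set $S\subset\mathbb B(1)$ with two properties. The curvatures are locally bounded off $S$, and each point of $S$ is the limit of points of $M_n$ at which $|A_{M_n}|\to\infty$.

Let $\mathcal G$ be the set of pairs $(z,v_0)\in(\mathbb B(1)\setminus S)\times[0,\infty)$ such that, along some subsequence, there are gaps starting at $z_n\to z$ with length$/H_n\to v_0$. We must show that $v_0\ge1-|z|^2$ on $\mathcal G$.

Let $(z,v_0)\in\mathcal G$. The local sheets through the two ends of the gaps are disjoint, so by the maximum principle they subconverge to the same minimal surface. The second sheet is the normal graph over the first of a positive function $f_n$, and the two sheets have opposite orientations. Hence $\mathcal L_nf_n=-4H_n$, where the linear operators $\mathcal L_n$ converge to $\Delta+|A|^2$. The Harnack inequality [6] gives $\sup f_n\le C(\inf f_n+H_n)$ locally. So $f_n/H_n$ subconverges to a function $v\ge0$ with
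$$\Delta v+|A|^2v=-4,\qquad v(z)=v_0.\tag{11}$$
This argument continues along any simply connected limit of sheets immersed in $\mathbb B(1)\setminus S$. All the resulting pairs $(z',v(z'))$ belong to $\mathcal G$.

**Claim 3.10.** *Each $y\in\mathbb B(1)$ has a $\delta>0$ with the following property. If $(z,v_0)\in\mathcal G$ and $|z-y|<\delta$, then the limit sheet through $z$ extends to a compact minimal disk $D\subset\mathbb B(1)$ with $\partial D\cap\mathbb B(z,\delta)=\emptyset$. After removing at most one interior point, $D$ is disjoint from $S$ and its universal cover is a limit of sheets of the $M_n$.*

*Proof of the claim.* If $y\notin S$, this follows from the curvature bound near $y$.

Let $y\in S$. Fix $\tau$ and $K$ as in Proposition 3.4, and put $r=(1-|y|)/2K$ and $\delta=r/10$. Lemma 3.3(1) applies to every subsequence. So for all large $n$ there are points $p_n\to y$ such that, after an orthogonal map depending on $n$, $M_n^{p_n}$ is $K$-normalized and $a(p_n)\to0$. We use Proposition 3.4 at the original scale, with outer radius $r$.

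The point $z_n$ lies in the core of, or on a ray from, an axis point $p_n'$. Pass to a subsequence along which the orthogonal maps converge, $p_n'\to y'$ and $a(p_n')\to a$. Then $|y'-z|\le3\delta$.

Suppose $a>0$. If $z_n$ lies on a ray, the rays converge to a curve disjoint from $S$, and the short gaps continue along it. In either case we obtain gaps of length $O(H_n)$ starting in the cores. Such a short gap must cross the thin region between two graphs of Proposition 3.4(1). This is impossible, since $N$ points away from that region.

Thus $a=0$. Then $y'\in S$, so $y'\ne z$ and $z_n$ lies on a ray. By Proposition 3.4(4),
$$w\le C\,a(p_n')^{1/2}\rho_{p_n'}^{1/2}\to0$$
on any fixed number of turns from this ray. So the multi-valued graph containing the ray converges to a single-valued minimal graph of slope at most $1/40$, over the punctured disk of radius $r$ about $y'$. This graph avoids $S$ by Proposition 3.4(2). It extends smoothly across $y'$, because isolated singularities of the minimal surface equation are removable [2]. This proves the claim.

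Fix $\eta\in(0,1)$, and let $I_0$ be the infimum of $v_0+(1-\eta)|z|^2$ over $\mathcal G$. Suppose $I_0<1-\eta$. Then a minimizing sequence $(z_k,v_k)$ has a subsequence with $z_k\to y\in\mathbb B(1)$.

For large $k$, take the disk $D$ of the claim and the function $v$ of (11). Since $\Delta|z-z_0|^2=4$ on a minimal surface for every $z_0$, the function
$$\Psi=v+(1-\eta)|z|^2+\eta|z-z_k|^2$$
is nonnegative and superharmonic. Its domain is $D$, or the universal cover of $D$ minus a point, which is conformally a half-plane. The minimum principle holds on both for functions bounded below. Since $\Psi\ge I_0+\eta\delta^2$ on the boundary,
$$v_k+(1-\eta)|z_k|^2=\Psi(z_k)\ge I_0+\eta\delta^2 .$$
This contradicts the choice of $(z_k,v_k)$. Hence $v_0\ge(1-\eta)(1-|z|^2)$ on $\mathcal G$. Now let $\eta\to0$. ∎

### 3.5 Completion of the proof

*Proof of Proposition 3.2.* Suppose, after passing to a subsequence, that
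$$\liminf mH_nR_n^2\ge2\pi(1+\eta)\qquad\text{for some }\eta\in(0,1].\tag{12}$$

**Choice of the base point.** Start at $p^0=0$. Whenever there is an axis point $p^{j+1}$ with
$$|p^{j+1}-p^j|\le2\sqrt{a(p^j)R_n},\qquad a(p^{j+1})<(1-1/L_n)\,a(p^j),$$
move to it. Since $M_n$ is compact, the process stops. It ends at a point $p$ with $a(p)\le1$ and $|p|\le4L_n\sqrt{R_n}=o(R_n)$.

Replace $M_n$ by $M_n^p$, rotated about the vertical axis. The new sequence is normalized with the same multiplicity. The quantity $H_nR_n^2$ is multiplied by $(1+o(1))/a(p)$, so (12) persists. In addition,

$$a(p)\ge1-o(1)\quad\text{for all axis points }p\in M_n\cap\mathbb B(R_n^{1/2}).\tag{13}$$

In particular (10) holds.

**The separation near the scale $R_n$.** Fix a large $K$, put $r=R_n/K$, and let $x_n\in\Sigma(0)$ have $\rho(x_n)=r$. We claim that
$$\liminf\frac{w(x_n)}{H_nR_n^2}\ge m\Big(1-\frac2{K^2}\Big).$$
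We may assume the quotient is bounded. The disks $M_n/R_n$ have mean curvatures $H_nR_n\to0$, and their curvature is bounded near $x_n/R_n$.

By Proposition 3.4(4), the segment $[x_n,x_n+w(x_n)e_3]$ contains $m$ subsegments with disjoint interiors, at both ends of which $N$ points into the subsegment. After rescaling, their lengths tend to zero, so the sheets at their ends become parallel. Each subsegment therefore gives a gap at most $1+o(1)$ times as long. Since $|x_n/R_n|^2\le2/K^2$, Proposition 3.9 proves the claim.

Now choose $K_n\to\infty$ so slowly that $\log K_n=o(L_n)$, that Proposition 3.4 holds with $r_n=R_n/K_n$ and some $\tau_n\to0$, and that
$$w\ge2\pi(1+\eta-o(1))\quad\text{on }\Sigma(0)\cap\{\rho=r_n\}.\tag{14}$$

**Extension of the spirals.** Fix $\Theta>0$ and $0<\epsilon<\min(1/200,c_1/2)$. Each of the rays $\gamma_n^\pm$ extends to a multi-valued graph in $\Sigma(0)$ over
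$$Q_n=\{\epsilon L_n\le s\le\log r_n,\ |\theta|\le\Theta L_n\},$$
with $\theta=0$ on the ray. To see this, lift the circles $s=\text{const}$ starting from the ray. As long as a lift stays in the wedge, Proposition 3.4(4) gives $w\le e^{o(L_n)}$ on it. So all its complete turns together change the height by at most $\Theta L_ne^{o(L_n)}=o(\rho)$. The ray and one incomplete turn contribute at most $(1+2\pi)\rho/40+1$. Hence the lift never reaches the cones $|x_3|=\rho$. By Proposition 3.4(2), the slope tends to zero uniformly on $Q_n$.

**The separation at the scale $R_n^\epsilon$.** We claim that
$$w\ge2\pi(1-2C_1\epsilon-o(1))\quad\text{on the side }s=\epsilon L_n\text{ of }Q_n.\tag{15}$$
Let $x_n$ be points on this side, so that $|x_n|\le2R_n^\epsilon$. The slope at $x_n$ tends to zero, while the slope in a core is at least $1/100-o(1)$. So by Proposition 3.4(3), $x_n$ lies on a ray from an axis point $p_n$ with
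$$|p_n|\le4R_n^\epsilon,\qquad\rho_{p_n}(x_n)\le4R_n^\epsilon,\qquad1-o(1)\le a(p_n)\le R_n^\epsilon .$$
The boundary of $M_n^{p_n}$ is at a distance $R_n'\in[\frac12R_n^{1-\epsilon},2R_n]$ from the origin. By (13), the axis points of $M_n^{p_n}$ in $\mathbb B(R_n'^{1/4})$ have pitch at least $\frac12R_n^{-\epsilon}$. Hence $M_n^{p_n}$ satisfies (10). Also $\rho_{p_n}(x_n)/a(p_n)\le R_n'^{\,2\epsilon}$. Proposition 3.8(1), applied to $M_n^{p_n}$, now gives (15).

**Comparison.** Put $W_n(\sigma,t)=w(L_n\sigma,L_nt)/2\pi$ on the rectangle $Q_n/L_n$. By (3), $\operatorname{div}(\mathbf a_n\nabla W_n)=0$, where $\mathbf a_n$ converges uniformly to the identity. Consider the harmonic function
$$h(\sigma,t)=1-3C_1\epsilon+\eta(\sigma-\epsilon)-4\cos\sigma\,\frac{\cosh t}{\cosh\Theta}.$$
For large $n$ we have $h\le W_n$ on the boundary of the rectangle. On the two vertical sides this follows from (14) and (15). On $|t|=\Theta$ we have $h\le2-4\cos1<0$.

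Let $\tilde h_n$ solve the equation of $W_n$ with boundary values $h$. The maximum principle gives $\tilde h_n\le W_n$. Testing the equation with $\tilde h_n-h$ shows that $\tilde h_n-h\to0$ in $W^{1,2}$. The De Giorgi–Nash estimate [6] then gives pointwise convergence in the interior. So $\liminf W_n(\sigma,0)\ge h(\sigma,0)$ for $\epsilon<\sigma<1$.

Letting $\epsilon\to0$ and $\Theta\to\infty$, we find that the points $x_n^\pm\in\gamma_n^\pm$ with $\rho=R_n^\sigma$ satisfy
$$\liminf w(x_n^\pm)\ge2\pi(1+\eta\sigma).$$
By Proposition 3.8(2), $4\pi\eta\sigma\le C_1\sigma^2$ for all $\sigma\in(0,c_1]$. This is false for small $\sigma$. ∎

*Proof of Theorem 1.1.* Theorem 2.2 gives the two alternatives. Pass to a subsequence realizing the upper limit in (1), with $H_n>0$.

After a further subsequence, similarities make the sequence normalized, with the same $m$. In case A this is clear. In case B, center at axis points converging to the origin and use Theorem 2.2(3); the multiplicity is $m$ by Theorem 2.2(2) and (2). These similarities preserve the condition $|x_n|=o(R_n)$, and they change the quantity in (1) by a factor $1+o(1)$.

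Apply Proposition 3.4 with $\tau_n\to0$ slowly. The point $x_n$ lies in the core or the wedge of an axis point $p_n$ with $|p_n|=o(R_n)$. By items 1 and 2 of that proposition,
$$|A_{M_n}|(x_n)\le\frac{\sqrt2+o(1)}{a(p_n)} .$$
The disk $M_n^{p_n}$ has multiplicity $m$, mean curvature $a(p_n)H_n$, and boundary at distance $(1+o(1))R_n/a(p_n)$. So Proposition 3.2 gives $\limsup mH_nR_n^2/a(p_n)\le2\pi$. Together these inequalities give (1). ∎

## 4 Sharpness of the main theorem

### 4.1 Helicoidal disks

Let $R\to\infty$ and $L=\log R$. Let $H=\kappa/R^2$ with $0<\kappa\le7$, and let $H\le\beta\to0$. Put $y(\rho)=\beta/\rho-H\rho$, and define $\rho_0\in(0,\beta)$ by $y(\rho_0)=1$. For $\rho_0\le\rho\le2R$ set
$$g(\rho)=\int_{\rho_0}^\rho\frac{y(t)\sqrt{1+t^{-2}}}{\sqrt{1-y(t)^2}}\,dt.$$
Then
$$\frac{\rho g'}{\sqrt{1+\rho^{-2}+g'^2}}=\beta-H\rho^2 .$$
So the multi-valued graph $x_3=\theta-g(\rho)$ has mean curvature $H$ for its upward normal, and $x_3=\theta+g(\rho)$ has mean curvature $H$ for its downward normal. Near $\rho_0$, the function $g$ is $\sqrt{\rho-\rho_0}$ times a positive analytic function. Hence the two graphs join smoothly, with matching normals.

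Their union is the orbit of the planar curve $\theta=\pm g(\rho)$ under the screw motions of $\mathcal H$. Let $D$ be its part in $\{\rho\le R,\ |x_3|\le2R\}$, with the corners rounded. Two observations follow from the planar curve.

- If $0<g<\pi$ on $(\rho_0,R]$, then $D$ is an $H$-disk.
- If $0<g<\pi/2$ on $(\rho_0,R]$, then $D$ is also disjoint from its rotation $D'$ by $\pi$ about the $x_3$-axis.

The screw motions are transverse to horizontal planes. So the planar curve satisfies a regular second order differential equation depending smoothly on $H$. It passes through $(\rho_0,0)$ in the direction $(0,1)$, and for $H=\rho_0=0$ the solution is a line. Hence on compact sets $D$ is within $O(\beta)$ of a rotated copy of $\mathcal H$ in every $C^k$-norm. At $p=(\rho_0,0,0)$ this gives
$$|A_D|(p)=\sqrt2+O(\beta),\qquad d(p,\partial D)=R+O(\beta).\tag{16}$$

The function $g$ increases up to $\rho_1=\sqrt{\beta/H}\ge1$ and then decreases. Using $y$ as the variable of integration,
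$$g(1)=\int_{\beta-H}^1\frac{\beta-H\rho^2}{\beta+H\rho^2}\,\sqrt{1+\rho^2}\;\frac{dy}{\sqrt{1-y^2}}.\tag{17}$$
The factor in front of $dy/\sqrt{1-y^2}$ is $1+O(\rho^2)$, and $\rho\le\min(1,\beta/y)$. So $g(1)=\pi/2+O(\beta)$. On $[1,R]$ we have $g'=y\,(1+O(\rho^{-2}))$, and therefore
$$g(\rho)=\frac\pi2+\beta\log\rho-\frac{H\rho^2}2+O(\beta+HL).\tag{18}$$

**One sheet.** Take $\beta=\pi/(2L-\frac12\log L)$. Let $\kappa$ be either a fixed number in $(0,2\pi]$ or $2\pi+\frac\beta4\log L$. Then $\log\rho_1=L-\frac12\log L+O(1)$, and for large $R$, (18) gives
$$g(\rho_1)=\pi-\tfrac\beta4\log L+O(\beta)<\pi,\qquad g(R)\ge\tfrac\beta8\log L+O(\beta)>0 .$$
So $D$ is an $H$-disk.

**Two sheets.** Fix $\kappa\in(0,\pi)$ and take $\beta=H$, so that $\rho_1=1$. The factor in (17) becomes $(1-\rho^2)/\sqrt{1+\rho^2}<1$, so $\max g=g(1)<\pi/2$. By (18), $g(R)\to(\pi-\kappa)/2>0$. So $D$ and $D'$ are disjoint $H$-disks for large $R$, and they converge to the same helicoid.

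### 4.2 Joining two disks

**Lemma 4.1.** *Let $D$ and $D'$ lie in the interiors of two disjoint $H$-disks, with $H>0$. Let $\gamma$ be a smooth embedded arc from $\partial D$ to $\partial D'$, otherwise disjoint from $D\cup D'$. Assume that near its ends $\gamma$ lies in the larger disks and is transverse to $\partial D$ and $\partial D'$. Then there is a smooth embedded disk $\Sigma$ containing $Z=D\cup\gamma\cup D'$ in its interior, and there are $H$-disks that are arbitrarily $C^{2,1/2}$-small normal graphs over arbitrarily small neighborhoods of $Z$ in $\Sigma$.*

*Proof.* Choose a unit normal field along $\gamma$ that agrees with $N$ near both ends. Choose a thin strip along $\gamma$ with this normal, agreeing with the larger disks near the ends. Bend the strip by a normal graph that is quadratic in the distance to $\gamma$, so that its mean curvature equals $H$ along $\gamma$. Together with small neighborhoods of $D$ and $D'$, this gives a disk $\Sigma$ whose mean curvature $H_\Sigma$ equals $H$ on $Z$.

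Dirichlet eigenvalues increase strictly and continuously as a domain shrinks. So after shrinking $\Sigma$ slightly, we may assume its Jacobi operator is invertible with zero boundary values.

Let $\chi_\delta$ equal $1$ within distance $\delta$ of $Z$, vanish beyond distance $2\delta$, and satisfy $|\nabla\chi_\delta|\le2/\delta$. Since $H_\Sigma-H$ vanishes on $Z$,
$$\|\chi_\delta(H_\Sigma-H)\|_{C^{0,1/2}}\le C\delta^{1/2}.$$
By the inverse function theorem, there is a normal graph over $\Sigma$, of $C^{2,1/2}$-norm $O(\delta^{1/2})$, with mean curvature $H_\Sigma-\chi_\delta(H_\Sigma-H)$. It is embedded for small $\delta$. Its part over a disk neighborhood of $Z$ on which $\chi_\delta=1$ is the required $H$-disk. ∎

*Proof of Theorem 1.2.* For $m=1$, translate the one-sheeted disks $D$ by $-p$. By (16), they realize alternative A with $\lambda=\sqrt2\,\kappa$, for any $\kappa\in(0,2\pi]$.

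For $m=2$, join the top edges of $D$ and $D'$ by an arc in $\{x_3\ge2R\}$, and apply Lemma 4.1 with errors tending to zero. Translate the resulting disks by vectors tending to zero so that they contain the origin. They converge to a helicoid with multiplicity two, and their boundaries are at distance $R+o(1)$. They realize alternative A with $\lambda=\sqrt2\,\kappa$, for any $\kappa\in(0,\pi)$.

Diagonal sequences give the endpoint values of $\lambda$.

Finally, dilate any of these sequences by $R^{-1/2}$. This leaves $H|A|R^2$ unchanged and produces alternative B. The multiplicity is the same, by (2) and Theorem 2.2(2). ∎

## 5 Applications of the main theorem

*Proof of Theorem 1.3.* Let $p_n\in M_n$ and $d_n=d(p_n,\partial M_n)$. Applying Theorem 1.1 to subsequences of $|A_{M_n}|(p_n)(M_n-p_n)$ gives the implication
$$|A_{M_n}|(p_n)\,d_n\to\infty\quad\Longrightarrow\quad\limsup H_n|A_{M_n}|(p_n)\,d_n^2\le2\sqrt2\,\pi.\tag{19}$$

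Suppose $H_n|A_{M_n}|(p_n)d_n^2\to\infty$ for some sequence. Since $H_nd_n\le\mathcal R_0$, the hypothesis of (19) holds, and we have a contradiction. So $H|A_M|(p)\,d(p,\partial M)^2$ is bounded by an absolute constant. Applying this bound to the subdisks of Theorem 2.4, with their corners smoothed, gives the intrinsic estimate.

Now let $H_0\delta\to0$. If $H\ge H_0$, $d(p,\partial M)\ge\delta$ and $H_0\delta^2|A_M|(p)\ge1$, then $|A_M|(p)\,d(p,\partial M)\ge1/(H_0\delta)\to\infty$. So (19) gives $\limsup H_0\delta^2K_0(\delta,H_0)\le2\sqrt2\,\pi$.

For the reverse inequality, take the one-sheeted disk of §4.1 with $\kappa=2\pi$. Choose the large parameter $R$ so that $H(R-1)=H_0\delta$, and rescale the disk to have mean curvature $H_0$. By (16), the point $p$ is then at distance at least $\delta$ from the boundary, and $H_0\delta^2|A|(p)\to2\sqrt2\,\pi$. ∎

**Remark 5.1.** One might hope that $H|A_M|(p)\,d(p,\partial M)^2\le2\sqrt2\,\pi$ for every $H$-disk. This is false. For the one-sheeted disks with $\kappa=2\pi+\frac\beta4\log L$, (16) gives
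$$H|A_D|(p)\,d(p,\partial D)^2=2\sqrt2\,\pi+\tfrac{\sqrt2}4\,\beta\log L+O(\beta)>2\sqrt2\,\pi$$
for large $R$. So the sharp constant in (1) is necessarily an asymptotic one. We do not determine the best constant $C$ in Theorem 1.3.

For general background on the results used here, see the survey [7].
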